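\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def \Z{\mathbb Z}
\def \E{\mathbb E}
\def \1{\mathbf 1}
\def \eps{\varepsilon}
\def \wh{\widehat}

\begin{document}

\title{Interchangeability of exponential servers with finite buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the Chao-Pinedo-Sigman reversibility conjecture for exponential tandem queues with blocking, for every choice of buffer sizes. It is true for three stations without buffers under communication blocking, and false for all other configurations with at least three stations and a finite buffer. For equal buffers we find all pairs of lines with the same input-output behavior. The positive results come from a row of the higher spin six vertex model that exchanges the two boundaries of an exclusion process. In particular, the departure process of the open ASEP started empty is symmetric in the entry and exit rates.
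\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Background}
Consider customers passing through a series of exponential servers, initially empty, with unlimited waiting room in front of each. A theorem of Weber \cite{Web79} says that, whatever the arrival process is, the law of the departure process does not depend on the order of the servers. Other proofs and extensions were given by Lehtonen \cite{Leh86}, Anantharam \cite{Ana87}, Tsoucas-Walrand \cite{TW87}, Kijima-Makimoto \cite{KM90} and Weber \cite{Web92}.

In integrable probability this theorem appears as the symmetry of exponential last passage percolation in its row parameters. It can be realized by explicit Markov operators, see Petrov-Saenz \cite{PS22} and Petrov \cite{Pet21}. It is also the simplest of the hidden invariances found by Borodin-Gorin-Wheeler \cite{BGW22}, Dauvergne \cite{Dau22}, Galashin \cite{Gal21} and, in a half-space, by He \cite{He22}.

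With finite waiting rooms a full station blocks the preceding one, and the order of the servers does affect the throughput. Reversing the whole line, however, does not. More precisely, when all customers are present from the start, the law of each individual departure time is invariant under reversal, see Yamazaki-Sakasegawa \cite{YS75} and Muth \cite{Mut79}. This comes from running time backwards, which says nothing about the joint law of several departures.

Chao-Pinedo-Sigman \cite{CPS89} proved that for two exponential stations the entire departure process is invariant, for any buffer and any arrivals. They conjectured an extension to longer lines. We consider the conjecture in the following general form.

\medskip
\noindent\emph{An initially empty line of exponential servers with blocking and the reversed line have the same departure process in law, for any arrival process.}
\medskip

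\noindent Chao-Pinedo \cite{CP92} confirmed it for three stations with no buffers, communication blocking and Poisson arrivals. We do not know of results on other cases.

In this work we decide the statement for each choice of buffer sizes and for both standard blocking rules. It is false in general. The one new case in which it holds belongs to a family of symmetries that exists for lines of every length.

\subsection*{Main results.}
A \emph{line} has $N$ stations with service rates $\mu=(\mu_1,\dots,\mu_N)$. Station $i+1$ holds at most $b_i\in\Z_{\geq1}\cup\{\infty\}$ customers, including the one in service, and station $i$ does not work while station $i+1$ is full. This rule is called \emph{communication blocking}. Two lines are \emph{equivalent} if their departure processes have the same law for every arrival process. Precise definitions are in Section \ref{prelim}. We prove the following.

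\begin{itemize}
\item Fix the capacities $b_1,\dots,b_{N-1}$. The line is equivalent to its reverse for all rates $\mu$ if and only if
\begin{equation*}
\text{all $b_i$ are infinite},\qquad\text{or}\qquad N\leq 2,\qquad\text{or}\qquad N=3\ \text{ and }\ b_1=b_2=1.
\end{equation*}
In every other case, each strictly increasing sequence of rates is a counterexample (Theorem \ref{conjectureTheo}).

\item If all capacities equal $1$, then for every $N\geq2$ the lines with the rates
\begin{equation*}
(\alpha,p,\dots,p,\beta)\qquad\text{and}\qquad(\beta,p,\dots,p,\alpha)
\end{equation*}
are equivalent (Theorem \ref{exchangeTheo}). For $N=3$ this extends the theorem of \cite{CP92} from Poisson to arbitrary arrivals.

\item For $N\geq 3$ and a common finite capacity $b$, there are no other equivalences (Theorem \ref{classification}). When $b\geq2$, the law of the first $b+1$ departures under any single arrival process already determines the rates in their order.

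\item Under \emph{manufacturing blocking}, where a server finishes its customer before waiting for space, the conjecture fails whenever $N\geq3$ and some capacity is finite. For equal finite capacities and $N\geq3$ there are no nontrivial equivalences at all (Corollary \ref{manufacturingCor}).

\item Consider the asymmetric simple exclusion process (ASEP) on a segment, with any asymmetry $q\in[0,1)$, entry rate $\alpha$ on the left and exit rate $\beta$ on the right. If it starts empty, then the joint law of all exit times is symmetric in $\alpha$ and $\beta$ (Theorem \ref{ASEPTheo}).
\end{itemize}

For unequal capacities we do not list all equivalent pairs of lines, although Propositions \ref{bigBuffer} and \ref{smallBuffer} give necessary conditions in that generality.

\subsection*{Exchanging the boundaries}
The positive results rest on a matrix $\Phi$, built from one row of the stochastic higher spin six vertex model of Corwin-Petrov \cite{CoP16} and Borodin-Petrov \cite{BP18}. Such a row commutes with the bulk dynamics of the ASEP up to two boundary terms, by a differential form of the Yang-Baxter equation going back to Sutherland \cite{Sut70}. For suitable spin and spectral parameters these terms are exactly what is needed to exchange the boundary rates. We get
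\begin{equation*}
H^{\alpha,\beta}\,\Phi=\Phi\,H^{\beta,\alpha},\qquad (\beta E)\,\Phi=\Phi\,(\alpha E),
\end{equation*}
where $\beta E$ describes the exits and $H^{\alpha,\beta}$ is the rest of the generator.

Rows with an infinite dimensional auxiliary space were used for the open ASEP by Lazarescu-Pasquier \cite{LP14}. The symmetry of the spectrum in the boundary parameters is visible there and in the Bethe equations of de Gier-Essler \cite{dGE05}. We need more than a similarity of generators: $\Phi$ has to intertwine the exits separately, and it has to remain an intertwiner when the supply of customers runs out.

\subsection*{Recovering the order.}
The negative results use a determinant of the kind that solves the problem without blocking, see Sch\"utz \cite{Sch97} and Dieker-Warren \cite{DW08}. If $b$ is the smallest capacity, then the first $b+1$ customers can be blocked in only one way. The resulting correction to the determinant factorizes, and the order of the stations can be read from the factors.

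\subsection*{Layout of the paper.}
Section \ref{prelim} defines the models and states the two earlier theorems that we use. In Section \ref{localSection} we prove a local relation between vertex weights. Section \ref{rowSection} turns it into exchange relations for $\Phi$ and derives the invariance theorems. In Section \ref{martingaleSection} we extract invariants of a line from its departure process, and in Section \ref{classSection} we use them to settle the conjecture and classify equivalent lines.

\subsection*{Notation.}
Transition matrices and generators have rows indexed by the initial state. We write $\1_{\mathcal A}$ for the indicator of a condition $\mathcal A$, and $\1$ for the column vector of ones. The space of polynomials of degree at most $d$ is $\mathcal P_d$. Empty products equal $1$, and $0^0=1$.

\section{Preliminaries on tandem lines and exclusion processes}\label{prelim}

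\subsection{Lines.}
An \emph{arrival process} is a random sequence $0\leq A_1\leq A_2\leq\dots$ of finite times. We do not require $A_n\to\infty$, so the saturated case $A_n\equiv0$ is included. Let $\tau^i_n$ be exponential random variables of rate $\mu_i>0$, independent of each other and of the arrivals. Define the time $C^i_n$ at which customer $n$ completes service at station $i$ by $C^0_n=A_n$ and
\begin{equation}\label{recursion}
C^i_n=\max\left(C^{i-1}_n,\ C^i_{n-1},\ C^{i+1}_{n-b_i}\right)+\tau^i_n,\qquad 1\leq i\leq N.
\end{equation}
Terms with a nonpositive lower index are omitted. The third term is also omitted if $i=N$ or $b_i=\infty$. The \emph{departure process} is the sequence $D_n=C^N_n$.

Customer $n$ is at station $i$ during $[C^{i-1}_n,C^i_n)$. It is \emph{being served} there if customer $n-1$ has left station $i$ and customer $n-b_i$ has left station $i+1$. Customers are never affected by later ones. Given the arrivals, the positions of the first $n$ customers form a Markov jump process, in which a customer being served at station $i$ advances at rate $\mu_i$.

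The \emph{reversed line} has rates $(\mu_N,\dots,\mu_1)$ and capacities $(b_{N-1},\dots,b_1)$.

\subsection{Manufacturing blocking.}
Under this rule a customer completes service at a time $\widetilde C^i_n$, and leaves the station at a possibly later time $\widetilde D^i_n$, when there is room at the next one:
\begin{equation*}
\widetilde C^i_n=\max\left(\widetilde D^{i-1}_n,\widetilde D^i_{n-1}\right)+\tau^i_n,\qquad
\widetilde D^i_n=\max\left(\widetilde C^i_n,\widetilde D^{i+1}_{n-b_i}\right),\qquad \widetilde C^0_n=\widetilde D^0_n=A_n.
\end{equation*}
The departure times are $\widetilde D^N_n=\widetilde C^N_n$. Unless stated otherwise, we always mean communication blocking. The following standard comparison lets us pass between the two rules.

\begin{lem}\label{manufacturing}
Let $b=\min_i b_i$. The first $b+2$ departure times under manufacturing blocking coincide with those under communication blocking with capacities $b_i+1$. For $N=2$ all departure times coincide.
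\end{lem}
\begin{proof}
The sequence $\widetilde D^i_n$ is nondecreasing in $n$, so $\max(\widetilde D^{i-1}_n,\widetilde D^i_{n-1})=\max(\widetilde C^{i-1}_n,\widetilde D^i_{n-1})$. Expanding $\widetilde D^i_{n-1}$ repeatedly gives
\begin{equation*}
\widetilde C^i_n=\max\left(\widetilde C^{i-1}_n,\ \widetilde C^i_{n-1},\ \widetilde C^{i+1}_{n-1-b_i},\ \widetilde C^{i+2}_{n-1-b_i-b_{i+1}},\ \dots\right)+\tau^i_n.
\end{equation*}
If $n\leq b+2$ or $N=2$, only the first three terms can be present, and we get \eqref{recursion} with $b_i+1$ in place of $b_i$.
\end{proof}

\subsection{Known equivalences.}
We use two results from the literature.

\begin{theo}[\cite{Web79}]\label{Weber}
If all capacities are infinite, then permuting the rates gives an equivalent line.
\end{theo}

\begin{theo}[\cite{CPS89}]\label{CPS}
For $N=2$, manufacturing blocking and any finite capacity, the lines with rates $(\mu_1,\mu_2)$ and $(\mu_2,\mu_1)$ are equivalent.
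\end{theo}

By Lemma \ref{manufacturing}, Theorem \ref{CPS} also holds for communication blocking with $b_1\geq 2$.

\subsection{The open ASEP}
Fix $L\geq1$ and $q\in[0,1)$. A configuration is a vector $\eta\in\{0,1\}^L$, and $|\eta|$ denotes its number of particles. A particle jumps to an empty neighboring site at rate $1$ to the right and at rate $q$ to the left. A particle enters site $1$, if it is empty, at rate $\alpha>0$. A particle at site $L$ exits at rate $\beta>0$.

Let $B$ be the generator of the jumps inside the segment, let $n_L$ be multiplication by $\eta_L$, and set
\begin{equation*}
(Jf)(\eta)=\1_{\eta_1=0}\left(f(\eta+\mathbf e_1)-f(\eta)\right),\qquad (Ef)(\eta)=\1_{\eta_L=1}\,f(\eta-\mathbf e_L),
\end{equation*}
where $\mathbf e_x$ are the coordinate vectors. The generator of the process is $H^{\alpha,\beta}+\beta E$, where
\begin{equation*}
H^{\alpha,\beta}=B+\alpha J-\beta n_L.
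\end{equation*}

A line with $N=L+1$, all capacities equal to $1$ and rates $(\alpha,1,\dots,1,\beta)$ is described by the case $q=0$. A particle at site $x$ is a customer at station $x+1$. The only difference is that an entry requires a customer waiting at station $1$. If there are $k$ customers in the line in total, then $\eta$ lies in $\Omega_k=\{\eta:|\eta|\leq k\}$, and entries are forbidden when $|\eta|=k$. So $H^{\alpha,\beta}$ is replaced by the restriction to $\Omega_k$ of
\begin{equation}\label{Hk}
H_k^{\alpha,\beta}=H^{\alpha,\beta}-\alpha\Pi_kJ,
\end{equation}
where $\Pi_k$ is multiplication by $\1_{|\eta|=k}$.

\section{A local relation for higher spin weights}\label{localSection}

\subsection{Vertex weights.}
Let $\kappa,\rho$ be real parameters and put $\eps=1-q$. For $g\in\Z_{\geq0}$ define
\begin{equation*}
u_g=\kappa(1-q^g),\qquad v_g=(1-\kappa)(1-q^g)+(1-\rho)q^g.
\end{equation*}
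These sequences satisfy
\begin{equation}\label{uvRec}
u_{g+1}=qu_g+\eps\kappa,\qquad v_{g+1}=qv_g+\eps(1-\kappa),\qquad u_0=0,\qquad 1-u_g-v_g=\rho q^g.
\end{equation}
We introduce two $2\times2$ matrices, with rows and columns indexed by $0,1$:
\begin{equation*}
w_g=\begin{pmatrix}1-u_g&u_g\\ v_g&1-v_g\end{pmatrix},\qquad
\wh w_g=\eps\begin{pmatrix}(1-\kappa)u_g&-(1-\kappa)u_g\\ \kappa v_g&-\kappa v_g\end{pmatrix}.
\end{equation*}
For $g<0$ we set $w_g=\wh w_g=0$.

One can think of a carrier that brings $g$ particles to a site with occupation $i$. With weight $w_g(i,k)$ it leaves occupation $k$ behind and moves on with $g+i-k$ particles. Since $u_0=0$, its load never becomes negative. Up to a change of parameters, $w_g$ are the stochastic higher spin six vertex weights of \cite{CoP16}, \cite{BP18}, with the carrier traveling along the edges of unbounded capacity.

\subsection{Two adjacent sites.}
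The carrier will move from right to left. So we write a state of two adjacent sites as $ij$, where $i$ is the occupation of the \emph{right} site, and we order the states as $00,01,10,11$. The ASEP generator on this pair is
\begin{equation*}
h=\begin{pmatrix}0&0&0&0\\0&-1&1&0\\0&q&-q&0\\0&0&0&0\end{pmatrix}.
\end{equation*}
Define $4\times4$ matrices $P_g$ and $R_g$ by
\begin{align*}
P_g(ij,kl)&=w_g(i,k)\,w_{g+i-k}(j,l),\\
R_g(ij,kl)&=\wh w_g(i,k)\,w_{g+i-k}(j,l)-w_g(i,k)\,\wh w_{g+i-k}(j,l).
\end{align*}

The next identity is an instance of the Sutherland equation \cite{Sut70}. We need the exact form of $\wh w_g$, so we verify it directly.

\begin{prop}\label{local}
For every $g\geq0$ we have $hP_g-P_gh=R_g$.
\end{prop}
\begin{proof}
Write $u,v,u_\pm,v_\pm$ for $u_g,v_g,u_{g\pm1},v_{g\pm1}$. The quantities $u_-$ and $v_-$ will always be multiplied by $u$, so their values at $g=0$ are irrelevant. We have
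\begin{equation*}
P_g=\begin{pmatrix}
(1-u)^2&(1-u)u&u(1-u_-)&uu_-\\
(1-u)v&(1-u)(1-v)&uv_-&u(1-v_-)\\
v(1-u_+)&vu_+&(1-v)(1-u)&(1-v)u\\
vv_+&v(1-v_+)&(1-v)v&(1-v)^2
\end{pmatrix}.
\end{equation*}
Substituting the weights into the definition of $R_g$ gives
\begin{equation}\label{Rmatrix}
R_g=\eps\begin{pmatrix}
0&(1-\kappa)u&-(1-\kappa)u&0\\
v(u-\kappa)&*&-uv_-&u(v_--1+\kappa)\\
v(\kappa-u_+)&vu_+&*&u(1-\kappa-v)\\
0&\kappa v&-\kappa v&0
\end{pmatrix}.
\end{equation}
On the other hand,
\begin{equation*}
hP_g-P_gh=\begin{pmatrix}
0&u(\eps-u+qu_-)&-u(\eps-u+qu_-)&0\\
v(u-u_+)&*&-\eps uv_-&u(v_--v)\\
qv(u_+-u)&\eps vu_+&*&qu(v-v_-)\\
0&v(\eps-v_++qv)&-v(\eps-v_++qv)&0
\end{pmatrix}.
\end{equation*}
By the first two relations in \eqref{uvRec}, all displayed entries agree with those of \eqref{Rmatrix}. The rows of $w_g$ sum to $1$, while the rows of $\wh w_g$ and $h$ sum to $0$. Hence both sides have zero row sums, and the starred entries agree as well.
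\end{proof}

\section{The row operator}\label{rowSection}

Throughout this section we set
\begin{equation}\label{parameters}
\kappa=\frac{\beta}{1-q},\qquad \rho=\frac\beta\alpha.
\end{equation}

\subsection{Definition.}
For $\eta,\xi\in\{0,1\}^L$ let
\begin{equation*}
\Phi(\eta,\xi)=\prod_{x=1}^Lw_{g_x}(\eta_x,\xi_x),\qquad g_x=\sum_{y>x}(\eta_y-\xi_y).
\end{equation*}
Thus the carrier starts empty at site $L$, and its final load is unrestricted. We write $\wh\Phi_x$ for the same product with $w$ replaced by $\wh w$ at the site $x$.

The rows of $w_g$ sum to $1$, and the load of the carrier stays nonnegative. Therefore
\begin{equation}\label{basic}
\Phi\1=\1,\qquad \Phi(\eta,\xi)=0\ \text{ if }\ |\xi|>|\eta|,\qquad \delta_\varnothing\Phi=\delta_\varnothing,
\end{equation}
where the row vector $\delta_\varnothing$ is the point mass at the empty configuration.

\begin{rem}
For $\beta\leq\min(\alpha,1-q)$ the matrix $\Phi$ is a Markov kernel. In general it may have negative entries, which does not affect the arguments below.
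\end{rem}

\subsection{Exchange relations.}

\begin{prop}\label{exchange}
We have
\begin{equation*}
\beta E\,\Phi=\alpha\,\Phi E,\qquad H^{\alpha,\beta}\,\Phi=\Phi\,H^{\beta,\alpha}.
\end{equation*}
\end{prop}
\begin{proof}
Since $w_0(0,1)=0$, the $(\eta,\xi)$ entries of both $E\Phi$ and $\Phi E$ vanish unless $\eta_L=1$ and $\xi_L=0$. In that case site $L$ contributes $w_0(0,0)=1$ to the former and $w_0(1,1)=\rho$ to the latter. In both the carrier leaves this site empty, so the other factors are the same. The first relation follows from $\alpha\rho=\beta$.

For the second relation we treat the three parts of $H^{\alpha,\beta}$ separately. The generator $h$ on the sites $x+1,x$ preserves the number of particles on this pair, so it does not change the factors at other sites. Applying Proposition \ref{local} to each pair and summing, we get
\begin{equation}\label{bulk}
B\Phi-\Phi B=\sum_{x=1}^{L-1}\left(\wh\Phi_{x+1}-\wh\Phi_x\right)=\wh\Phi_L-\wh\Phi_1.
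\end{equation}

At the right end $g_L=0$, and $v_0=1-\rho$, $\eps\kappa=\beta$. Hence
\begin{equation*}
\Big((\alpha k-\beta i)\,w_0(i,k)\Big)_{i,k=0}^1=\begin{pmatrix}0&0\\-\beta(1-\rho)&\beta(1-\rho)\end{pmatrix}=-\wh w_0,
\end{equation*}
which means that
\begin{equation}\label{right}
-\beta n_L\Phi+\alpha\Phi n_L=-\wh\Phi_L.
\end{equation}

At the left end, the factors at the sites $x\geq2$ do not depend on $\eta_1$ and $\xi_1$, and their product vanishes if $g_1<0$. On site $1$ the operator $J$ acts by the matrix $j=\left(\begin{smallmatrix}-1&1\\0&0\end{smallmatrix}\right)$. For $g\geq0$, the last relation in \eqref{uvRec} gives
\begin{equation}\label{leftLocal}
\alpha\,jw_g=\beta\begin{pmatrix}-q^g&q^g\\0&0\end{pmatrix},\qquad
\beta\,w_gj=\beta\begin{pmatrix}-(1-u_g)&1-u_g\\-v_g&v_g\end{pmatrix}.
\end{equation}
We have $\beta(1-u_g-q^g)=\beta(1-\kappa)(1-q^g)=\eps(1-\kappa)u_g$. So $\alpha jw_g-\beta w_gj=\wh w_g$, and
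\begin{equation}\label{left}
\alpha J\Phi-\beta\Phi J=\wh\Phi_1.
\end{equation}
The sum of \eqref{bulk}, \eqref{right} and \eqref{left} is the required relation.
\end{proof}

By \eqref{basic}, the rows of $\Phi$ indexed by $\Omega_k$ are supported in $\Omega_k$. We keep the notation $\Phi$ for the restriction to this set.

\begin{prop}\label{exchangeK}
If $q=0$, then $H_k^{\alpha,\beta}\,\Phi=\Phi\,H_k^{\beta,\alpha}$ on $\Omega_k$ for every $k\geq0$.
\end{prop}
\begin{proof}
By \eqref{Hk} and Proposition \ref{exchange}, it is enough to show that the rows of $\alpha\Pi_kJ\Phi$ and $\beta\Phi\Pi_kJ$ indexed by $\eta\in\Omega_k$ coincide. For $|\eta|<k$ both rows vanish, by \eqref{basic}.

Let $|\eta|=k$, and let $\Psi=\prod_{x\geq2}w_{g_x}(\eta_x,\xi_x)$. We may assume that $g_1\geq0$, since otherwise $\Psi=0$ and both entries vanish. For $q=0$, the first formula in \eqref{leftLocal} gives
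\begin{equation*}
\alpha(J\Phi)(\eta,\xi)=\beta\,\1_{\eta_1=0}\,\1_{g_1=0}\,(2\xi_1-1)\,\Psi.
\end{equation*}
Let $\xi^\circ$ be obtained from $\xi$ by emptying site $1$. Then
\begin{equation*}
\beta(\Phi\Pi_kJ)(\eta,\xi)=\beta\,\1_{|\xi^\circ|=k}\,(2\xi_1-1)\,\Phi(\eta,\xi^\circ).
\end{equation*}
Since $k-|\xi^\circ|=g_1+\eta_1$, the last indicator equals $\1_{\eta_1=0}\1_{g_1=0}$. When it is nonzero, $\Phi(\eta,\xi^\circ)=w_0(0,0)\Psi=\Psi$.
\end{proof}

\subsection{Invariance of the departure process.}

\begin{theo}\label{ASEPTheo}
For any $L\geq1$, $q\in[0,1)$ and $\alpha,\beta>0$, the joint law of the exit times of the open ASEP started from the empty configuration does not change when $\alpha$ and $\beta$ are exchanged.
\end{theo}
\begin{proof}
The density of the first $n$ exit times at $t_1<\dots<t_n$ is
\begin{equation*}
\delta_\varnothing\,e^{t_1H^{\alpha,\beta}}(\beta E)\,e^{(t_2-t_1)H^{\alpha,\beta}}(\beta E)\cdots e^{(t_n-t_{n-1})H^{\alpha,\beta}}(\beta E)\,\1.
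\end{equation*}
Replace $\1$ by $\Phi\1$ and move $\Phi$ to the left using Proposition \ref{exchange}. This exchanges $\alpha$ and $\beta$ in every factor, and at the end $\Phi$ is absorbed by $\delta_\varnothing$.
\end{proof}

\begin{theo}\label{exchangeTheo}
Let $N\geq2$ and let all capacities equal $1$. For any $\alpha,\beta,p>0$, the lines with the rates $(\alpha,p,\dots,p,\beta)$ and $(\beta,p,\dots,p,\alpha)$ are equivalent.
\end{theo}
\begin{proof}
Rescale time so that $p=1$, and take $q=0$, $L=N-1$. Condition on the arrivals, and discard all customers after the $n$th. Fix prospective departure times $t_1<\dots<t_n$, different from the arrival times. Together with the arrivals they determine the number $k$ of customers in the line at every moment.

The density of $(D_1,\dots,D_n)$ at $(t_1,\dots,t_n)$ is zero if some $t_r<A_r$. Otherwise it equals $\delta_\varnothing Q_1Q_2\cdots Q_m\1$, where the factors are listed chronologically and are of three kinds:
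\begin{itemize}
\item $\exp(tH_k^{\alpha,\beta})$, for an interval of length $t$ between consecutive events with $k$ customers present;
\item $\beta E$, viewed as an $\Omega_k\times\Omega_{k-1}$ matrix, for a departure;
\item the matrix of the inclusion $\Omega_k\subset\Omega_{k+1}$, for an arrival.
\end{itemize}
We again move $\Phi$ from right to left. It passes through the first two kinds of factors, exchanging $\alpha$ and $\beta$, by Propositions \ref{exchangeK} and \ref{exchange}. It commutes with the inclusions by \eqref{basic}.
\end{proof}

\section{Invariants of a line}\label{martingaleSection}

In this section the capacities are arbitrary, but at least one of them is finite. Set
\begin{equation*}
b=\min_ib_i,\qquad n=b+1,\qquad I=\{i:b_i=b\}\subset\{1,\dots,N-1\}.
\end{equation*}
We only follow the first $n$ customers.

\subsection{A determinantal identity.}
For $s>0$ and $1\leq i\leq N+1$ let
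\begin{equation*}
\varphi_i(s)=\prod_{l=i}^N\frac{\mu_l}{\mu_l+s},\qquad\text{so that}\qquad \mu_i\left(\varphi_{i+1}(s)-\varphi_i(s)\right)=s\varphi_i(s)\quad\text{for } i\leq N.
\end{equation*}
For $i\in I$ and $\sigma>0$ define
\begin{equation*}
c_i(\sigma)=\int_0^\infty e^{-\sigma t}\,\mathbb P\left(\text{at time $t$ customers $1,\dots,b$ are at station $i+1$ and customer $n$ is at station $i$}\right)dt.
\end{equation*}
All capacities are at least $b$, so this configuration is reached with positive probability, and $c_i(\sigma)>0$.

For $s=(s_1,\dots,s_n)$ with $\sigma=s_1+\dots+s_n$, put $\Delta(s)=\det[s_k^{n-r}]_{r,k=1}^n$ and
\begin{equation}\label{defF}
F(s)=\sum_{i\in I}\mu_i^{-b}\,c_i(\sigma)\prod_{l<i}\prod_{k=1}^n\left(1+\frac{s_k}{\mu_l}\right).
\end{equation}

\begin{prop}\label{detIdentity}
For any arrival process and any $s_1,\dots,s_n>0$ we have
\begin{equation*}
\E\det\left[s_k^{n-r}e^{-s_kD_r}\right]_{r,k=1}^n=\prod_{k=1}^n\varphi_1(s_k)\left(\E\det\left[s_k^{n-r}e^{-s_kA_r}\right]_{r,k=1}^n-s_1\cdots s_n\,\Delta(s)\,F(s)\right).
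\end{equation*}
\end{prop}
\begin{proof}
Condition on the arrivals. For $z>0$ set
\begin{equation*}
m_r(t;z)=\begin{cases}
e^{-zA_r}\varphi_1(z)&\text{if }t<A_r,\\
e^{-zt}\varphi_i(z)&\text{if customer $r$ is at station $i$ at time $t$},\\
e^{-zD_r}&\text{if }t\geq D_r.
\end{cases}
\end{equation*}
This process is bounded, and it is continuous at $t=A_r$. While customer $r$ is in the line, $m_r$ decays between jumps at the rate $zm_r$. If the customer is being served at station $i$, the jumps have mean rate of increase $\mu_ie^{-zt}(\varphi_{i+1}(z)-\varphi_i(z))=zm_r$. So the drift of $m_r$ is $-zm_r$ when the customer is in the line but is not being served, and it is zero otherwise.

Let $M_t=\det[s_k^{n-r}m_r(t;s_k)]_{r,k}$. Let $M_t^{(r)}$ be the same determinant with $s_k^{n-r}$ replaced by $s_k^{n-r+1}$ in row $r$. The determinant is linear in each row, and two customers never complete service simultaneously. So Dynkin's formula shows that
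\begin{equation}\label{martingale}
M_t+\int_0^t\sum_rM^{(r)}_{t'}\,dt'
\end{equation}
is a martingale, where the sum is over the customers that are in the line but are not being served at time $t'$.

Suppose that customer $r$ is at station $i$ and is not being served. If customer $r-1$ is at the same station, then rows $r-1$ and $r$ of $M_t^{(r)}$ coincide, and $M_t^{(r)}=0$. Otherwise customer $r-b_i$ exists and has not left station $i+1$. Since $r\leq b+1$, this happens exactly when $r=n$, $i\in I$, and customers $1,\dots,b$ are all at station $i+1$.

In the latter case we use $\varphi_{i+1}(z)=(1+z/\mu_i)\varphi_i(z)$, and take the factor $e^{-s_kt}s_k\varphi_i(s_k)$ out of column $k$. The remaining matrix has rows $\mu_i^{-1}s_k^{n-r}+s_k^{n-r-1}$ for $r\leq b$, and a last row of ones. Row operations give
\begin{equation*}
M_t^{(n)}=e^{-\sigma t}\,\mu_i^{-b}\,\Delta(s)\prod_{k=1}^ns_k\varphi_i(s_k).
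\end{equation*}
In particular, the martingale \eqref{martingale} is bounded. Equate its expectations at $t=0$ and $t=\infty$, average over the arrivals, and substitute $\varphi_i(z)=\varphi_1(z)\prod_{l<i}(1+z/\mu_l)$.
\end{proof}

From now on we compare our line with a second one that has $N$ stations, rates $\nu=(\nu_1,\dots,\nu_N)$ and the same smallest capacity $b$. Its data are denoted by $I'$, $c_i'$, $F'$. We also put
\begin{equation*}
U_j(z)=\prod_{l=1}^j(z+\mu_l),\qquad V_j(z)=\prod_{l=1}^j(z+\nu_l).
\end{equation*}

\begin{cor}\label{sameF}
If $(D_1,\dots,D_n)$ has the same law in the two lines for some arrival process, then $U_N=V_N$, and $F=F'$ for this arrival process.
\end{cor}
\begin{proof}
The first customer never waits, so $\E e^{-zD_1}=\varphi_1(z)\,\E e^{-zA_1}$. Hence the two lines have the same function $\varphi_1$, and $U_N=V_N$. Now Proposition \ref{detIdentity} gives $F(s)=F'(s)$ for distinct $s_k$, and the general case follows by continuity.
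\end{proof}

\subsection{The case $b\geq2$.}

\begin{prop}\label{bigBuffer}
Let $b\geq2$, and assume that $F=F'$ for some arrival process. Then $I=I'$, and for every $i\in I$ and $\sigma>0$ we have
\begin{equation*}
U_{i-1}=V_{i-1},\qquad \mu_i^{-b}c_i(\sigma)=\nu_i^{-b}c'_i(\sigma).
\end{equation*}
\end{prop}
\begin{proof}
Fix $\sigma$, and let $e_2,\dots,e_n$ be the elementary symmetric polynomials in $s_1,\dots,s_n$. Then
\begin{equation*}
\prod_{k=1}^n(x+s_k)=x^n+\sigma x^{n-1}+\ell_x,\qquad \ell_x=e_n+xe_{n-1}+\dots+x^{n-2}e_2.
\end{equation*}
As $s$ runs over positive vectors with the sum $\sigma$, the point $(e_2,\dots,e_n)$ fills a set with nonempty interior. So $F=F'$ is an identity of polynomials in $e_2,\dots,e_n$. Since $n\geq3$, the linear forms $\ell_x$ with different $x$ are not proportional.

The $i$th summand of \eqref{defF} has degree $i-1$, and its leading homogeneous part is a positive multiple of $\prod_{l<i}\ell_{\mu_l}$. Comparing the degrees of $F$ and $F'$, we see that $I$ and $I'$ have the same largest element $i$. Unique factorization of the leading parts gives $U_{i-1}=V_{i-1}$, and then $\mu_i^{-b}c_i(\sigma)=\nu_i^{-b}c_i'(\sigma)$. Thus the $i$th summands of $F$ and $F'$ are equal. Remove them and repeat the argument.
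\end{proof}

\subsection{The case $b=1$.}
Here there is only one variable $e_2$, and unique factorization gives nothing. We vary the arrivals instead. Define a linear operator $\Lambda$ on $\mathcal P_{N-1}$ by
\begin{equation*}
\Lambda U_j=\begin{cases}U_{j-1}&\text{if }j\in I,\\0&\text{otherwise},\end{cases}\qquad 0\leq j\leq N-1.
\end{equation*}
Define $\Lambda'$ in the same way using $V_j$ and $I'$.

\begin{prop}\label{smallBuffer}
If $b=1$ and the two lines are equivalent, then $\Lambda=\Lambda'$.
\end{prop}
\begin{proof}
Take $A_1=0$ and $A_2=a>0$. With $y=s_1s_2$, the function $F$ is the polynomial
\begin{equation*}
F_{\sigma,a}(y)=\sum_{i\in I}\mu_i^{-1}c_i(\sigma)\prod_{l<i}\frac{\mu_l^2+\sigma\mu_l+y}{\mu_l^2}.
\end{equation*}
By Corollary \ref{sameF} it is the same for both lines when $0<y<\sigma^2/4$, and hence for all $y$.

Let $p_j(a)$ be the probability that customer $1$ is at station $j$ at time $a$. To have customer $1$ at station $i+1$ and customer $2$ at station $i$ at time $a+t$, at least $i-1$ jumps are needed after time $a$. Exactly $i-1$ jumps suffice only if customer $1$ is already at station $i+1$, and then customer $2$ is not obstructed on its way. So the probability of this configuration is
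\begin{equation*}
p_{i+1}(a)\,\mu_1\cdots\mu_{i-1}\,\frac{t^{i-1}}{(i-1)!}+O(t^i),\qquad t\downarrow0.
\end{equation*}
It follows that $\sigma^ie^{\sigma a}c_i(\sigma)\to p_{i+1}(a)\mu_1\cdots\mu_{i-1}$ as $\sigma\to\infty$. Therefore
\begin{equation*}
\lim_{\sigma\to\infty}\sigma e^{\sigma a}F_{\sigma,a}(\sigma z)=\sum_{i\in I}\frac{p_{i+1}(a)}{\mu_1\cdots\mu_i}\,U_{i-1}(z).
\end{equation*}
The Laplace transform of $p_{i+1}$ is $\int_0^\infty e^{-\lambda a}p_{i+1}(a)\,da=\mu_1\cdots\mu_i/U_{i+1}(\lambda)$. So both lines have the same rational function
\begin{equation*}
K(\lambda,z)=\sum_{i\in I}\frac{U_{i-1}(z)}{U_{i+1}(\lambda)}.
\end{equation*}

Finally, the sum of the residues of $U_j(\lambda)/U_{i+1}(\lambda)$ is $\1_{i=j}$. Indeed, this function is a polynomial for $j>i$, and it is $O(\lambda^{-2})$ at infinity for $j<i$. Hence for $f\in\mathcal P_{N-1}$ the value $(\Lambda f)(z)$ is the sum of the residues of $f(\lambda)K(\lambda,z)$ in $\lambda$. Thus $K$ determines $\Lambda$.
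\end{proof}

One of the rates can be recovered without varying the arrivals.

\begin{prop}\label{anyArrivals}
Let $N\geq3$ and let all capacities equal $1$. For any fixed arrival process, the law of $(D_1,D_2)$ determines $\mu_{N-1}$.
\end{prop}
\begin{proof}
Repeat the proof of Proposition \ref{detIdentity} with $m_1(t;s_1)m_2(t;s_2)$ in place of $M_t$. The two customers can share only station $1$. Let $c_0(\sigma)$ be the Laplace transform of the probability that they do. We get
\begin{equation*}
\frac{\E e^{-s_1D_1-s_2D_2}}{\varphi_1(s_1)\varphi_1(s_2)}=\E e^{-s_1A_1-s_2A_2}-s_2\left(c_0(\sigma)+\sum_{i=1}^{N-1}c_i(\sigma)\left(1+\frac{s_1}{\mu_i}\right)\prod_{l<i}\frac{\mu_l^2+\sigma\mu_l+s_1s_2}{\mu_l^2}\right).
\end{equation*}
For fixed $\sigma$, the expression in the outer parentheses is a polynomial in $s_1$. It can be written uniquely as $G(y)+s_1\widetilde G(y)$ with $y=s_1(\sigma-s_1)$. Both $G$ and $\widetilde G$ have degree $N-2\geq1$, and the ratio of their leading coefficients is $\mu_{N-1}$.
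\end{proof}

\section{Equivalent lines}\label{classSection}

\subsection{The reversibility conjecture.}

\begin{theo}\label{conjectureTheo}
If all capacities are infinite, or $N\leq2$, or $N=3$ and $b_1=b_2=1$, then the line is equivalent to its reverse for any rates. In all other cases, a line with $\mu_1<\dots<\mu_N$ is not equivalent to its reverse.
\end{theo}
\begin{proof}
The first statement follows from Theorems \ref{Weber}, \ref{CPS} and \ref{exchangeTheo}.

For the second statement, we have $N\geq3$ and $b<\infty$. The reversed line has $\nu_l=\mu_{N+1-l}$ and $I'=\{N-i:i\in I\}$. Since the rates are increasing,
\begin{equation}\label{different}
U_j\neq V_j\qquad\text{for }1\leq j\leq N-1.
\end{equation}
Suppose that the two lines are equivalent.

Let $b\geq2$. Corollary \ref{sameF}, Proposition \ref{bigBuffer} and \eqref{different} force $I=I'=\{1\}$. But then $N-1=1$, a contradiction.

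Let $b=1$, so that $\Lambda=\Lambda'$ by Proposition \ref{smallBuffer}. The rank of $\Lambda$ on $\mathcal P_j$ is the number of elements of $I$ not exceeding $j$, so $I=I'$. The image of $\Lambda$ contains a unique monic polynomial of the least degree, namely $U_{\min I-1}$. By \eqref{different} we must have $1\in I$. Hence $\Lambda1=0$ and $\Lambda z=1$, which gives
\begin{equation*}
\Lambda U_2-\Lambda'V_2=\Lambda(U_2-V_2)=\mu_1+\mu_2-\nu_1-\nu_2.
\end{equation*}
If $2\notin I$, the left-hand side is zero, while the right-hand side is negative. If $2\in I$, the left-hand side is $\mu_1-\nu_1$, so $\mu_2=\nu_2=\mu_{N-1}$. Then $N=3$ and $I=\{1,2\}$, which is the excluded case.
\end{proof}

\begin{rem}
The failure is not caused by special arrivals. For $b\geq2$ the proof applies to any single arrival process, in particular to a Poisson one. If all capacities equal $1$, the same is true by Proposition \ref{anyArrivals} whenever $\mu_2\neq\mu_{N-1}$. So the Poisson theorem of \cite{CP92} does not extend to four stations.
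\end{rem}

\subsection{Equal capacities.}

\begin{theo}\label{classification}
Consider two lines with $N\geq3$ stations, all capacities equal to $b<\infty$, and rates $\mu$ and $\nu$.
\begin{enumerate}
\item Let $b\geq2$. If $(D_1,\dots,D_{b+1})$ has the same law in both lines for some arrival process, then $\mu=\nu$.
\item Let $b=1$. The lines are equivalent if and only if either $\mu=\nu$, or $\mu=(\alpha,p,\dots,p,\beta)$ and $\nu=(\beta,p,\dots,p,\alpha)$ for some $\alpha,\beta,p>0$.
\end{enumerate}
\end{theo}
\begin{proof}
Here $I=I'=\{1,\dots,N-1\}$.

(1) By Corollary \ref{sameF} and Proposition \ref{bigBuffer}, we have $U_j=V_j$ for $j\leq N-2$ and for $j=N$. So $\mu_l=\nu_l$ for $l\leq N-2$, and it remains to show that $\mu_{N-1}=\nu_{N-1}$. Proposition \ref{bigBuffer} with $i=N-2$ also gives $c_{N-2}(\sigma)=c'_{N-2}(\sigma)$.

Let $T$ be the time at which customer $1$ enters station $N-1$. Consider the modified line in which this customer never leaves that station. Let $Z_t$ be the indicator that, in the modified line at time $t$, customers $1,\dots,b$ are at station $N-1$ and customer $b+1$ is at station $N-2$. The two versions of the line agree up to the time $T+\tau_1^{N-1}$, and $\tau_1^{N-1}$ is independent of $(T,Z)$. Hence
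\begin{equation*}
c_{N-2}(\sigma)=\E\int_T^\infty e^{-\sigma t}\,e^{-\mu_{N-1}(t-T)}\,Z_t\,dt.
\end{equation*}
The law of $(T,Z)$ depends only on the arrivals and on $\mu_1,\dots,\mu_{N-2}$. The right-hand side is positive, so it is strictly decreasing in $\mu_{N-1}$. Therefore $\mu_{N-1}=\nu_{N-1}$.

(2) Sufficiency is Theorem \ref{exchangeTheo}. Conversely, let the lines be equivalent, so that $U_N=V_N$ and $\Lambda=\Lambda'$. Since $zU_j=U_{j+1}-\mu_{j+1}U_j$, we have
\begin{equation*}
U_j-\Lambda(zU_j)=\mu_{j+1}\,\Lambda U_j,\qquad 0\leq j\leq N-2.
\end{equation*}
Define an operator $\Theta$ on $\mathcal P_{N-3}$ by $\Theta U_j=\mu_{j+2}U_j$. The last formula says that
\begin{equation*}
\Theta\Lambda f=f-\Lambda(zf)\qquad\text{for all }f\in\mathcal P_{N-2}.
\end{equation*}
As $\Lambda$ maps $\mathcal P_{N-2}$ onto $\mathcal P_{N-3}$, the operator $\Theta$ is determined by $\Lambda$. Consequently, we also have $\Theta V_j=\nu_{j+2}V_j$. Both $U_j$ and $V_j$ are monic of degree $j$, and $\Theta$ preserves $\mathcal P_{j-1}$. Comparing the leading coefficients gives
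\begin{equation*}
\mu_l=\nu_l,\qquad 2\leq l\leq N-1.
\end{equation*}
Together with $U_N=V_N$, this shows that $\nu$ either equals $\mu$ or is obtained from it by exchanging the two end rates.

Suppose that $\mu_2,\dots,\mu_{N-1}$ are not all equal, and let $j\geq1$ be the smallest index with $\mu_{j+2}\neq\mu_2$. The polynomial $U_j-V_j$ lies in $\mathcal P_{j-1}$, where $\Theta$ acts as the scalar $\mu_2$. On the other hand, $\Theta(U_j-V_j)=\mu_{j+2}(U_j-V_j)$. So $U_j=V_j$. This gives $\mu_1=\nu_1$, and hence $\mu=\nu$.
\end{proof}

\subsection{Manufacturing blocking.}

\begin{cor}\label{manufacturingCor}
Consider lines with manufacturing blocking and $N\geq3$ stations.
\begin{enumerate}
\item If some capacity is finite and $\mu_1<\dots<\mu_N$, then the line and its reverse have different departure processes in law, for every arrival process.
\item If all capacities equal $b<\infty$, then for any fixed arrival process the law of the first $b+2$ departure times determines $(\mu_1,\dots,\mu_N)$.
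\end{enumerate}
\end{cor}
\begin{proof}
Let $b$ be the smallest capacity. By Lemma \ref{manufacturing}, the first $b+2$ departure times are those of a line with communication blocking whose smallest capacity is $b+1\geq2$. For such lines, the proof of Theorem \ref{conjectureTheo} and part (1) of Theorem \ref{classification} use only these departure times and a single arbitrary arrival process.
\end{proof}

\begin{thebibliography}{BGW22}

\bibitem[Ana87]{Ana87} V. Anantharam, \emph{Probabilistic proof of the interchangeability of $\cdot/M/1$ queues in series}, Queueing Systems 2 (1987).

\bibitem[BGW22]{BGW22} A. Borodin, V. Gorin, M. Wheeler, \emph{Shift-invariance for vertex models and polymers}, Proc. Lond. Math. Soc. 124 (2022).

\bibitem[BP18]{BP18} A. Borodin, L. Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. 24 (2018).

\bibitem[CP92]{CP92} X. Chao, M. Pinedo, \emph{On reversibility of tandem queues with blocking}, Naval Res. Logist. 39 (1992).

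\bibitem[CPS89]{CPS89} X. Chao, M. Pinedo, K. Sigman, \emph{On the interchangeability and stochastic ordering of exponential queues in tandem with blocking}, Probab. Engrg. Inform. Sci. 3 (1989).

\bibitem[CoP16]{CoP16} I. Corwin, L. Petrov, \emph{Stochastic higher spin vertex models on the line}, Comm. Math. Phys. 343 (2016).

\bibitem[Dau22]{Dau22} D. Dauvergne, \emph{Hidden invariance of last passage percolation and directed polymers}, Ann. Probab. 50 (2022), arXiv:2002.09459.

\bibitem[dGE05]{dGE05} J. de Gier, F. H. L. Essler, \emph{Bethe ansatz solution of the asymmetric exclusion process with open boundaries}, Phys. Rev. Lett. 95 (2005).

\bibitem[DW08]{DW08} A. B. Dieker, J. Warren, \emph{Determinantal transition kernels for some interacting particles on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008).

\bibitem[Gal21]{Gal21} P. Galashin, \emph{Symmetries of stochastic colored vertex models}, Ann. Probab. 49 (2021).

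\bibitem[He22]{He22} J. He, \emph{Shift invariance of half space integrable models}, arXiv:2205.13029.

\bibitem[KM90]{KM90} M. Kijima, N. Makimoto, \emph{On interchangeability for exponential single-server queues in tandem}, J. Appl. Probab. 27 (1990).

\bibitem[LP14]{LP14} A. Lazarescu, V. Pasquier, \emph{Bethe Ansatz and $Q$-operator for the open ASEP}, J. Phys. A 47 (2014).

\bibitem[Leh86]{Leh86} T. Lehtonen, \emph{On the ordering of tandem queues with exponential servers}, J. Appl. Probab. 23 (1986).

\bibitem[Mut79]{Mut79} E. J. Muth, \emph{The reversibility property of production lines}, Management Sci. 25 (1979).

\bibitem[Pet21]{Pet21} L. Petrov, \emph{Parameter permutation symmetry in particle systems and random polymers}, SIGMA 17 (2021), arXiv:1912.06067.

\bibitem[PS22]{PS22} L. Petrov, A. Saenz, \emph{Mapping TASEP back in time}, Probab. Theory Related Fields 182 (2022).

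\bibitem[Sch97]{Sch97} G. M. Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. 88 (1997).

\bibitem[Sut70]{Sut70} B. Sutherland, \emph{Two-dimensional hydrogen bonded crystals without the ice rule}, J. Math. Phys. 11 (1970).

\bibitem[TW87]{TW87} P. Tsoucas, J. Walrand, \emph{On the interchangeability and stochastic ordering of $\cdot/M/1$ queues in tandem}, Adv. in Appl. Probab. 19 (1987).

\bibitem[Web79]{Web79} R. R. Weber, \emph{The interchangeability of $\cdot/M/1$ queues in series}, J. Appl. Probab. 16 (1979).

\bibitem[Web92]{Web92} R. R. Weber, \emph{The interchangeability of tandem queues with heterogeneous customers and dual service times}, Adv. in Appl. Probab. 24 (1992).

\bibitem[YS75]{YS75} G. Yamazaki, H. Sakasegawa, \emph{Properties of duality in tandem queueing systems}, Ann. Inst. Statist. Math. 27 (1975).

\end{thebibliography}

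\end{document}
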